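\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\def\norm#1{\left \| #1 \right \|}

\begin{document}
\title{The Markov approximation for infinite quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum spin chain with a bounded finite range
interaction, each site of which is coupled with strength $\lambda$ to
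a Bose reservoir with short memory and nowhere vanishing spectral
density, such as an Ohmic bath at positive temperature. For times of
order $\lambda^{-2}$ we prove that the exact evolution of a local
observable is approximated in norm, uniformly in the length of the
chain, by the solution of a quasi-local Lindblad equation. Nothing is
assumed about the spectrum or the relaxation of the chain. The same
statement is false for driven systems in two dimensions. For
commuting interactions we obtain the infinite volume Davies dynamics
in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the order of two limits in the theory of open
quantum systems, the thermodynamic limit and the limit of weak
coupling. We show that a spin chain which touches a heat bath at every
site is described by a Lindblad equation even when the thermodynamic
limit is taken first.

The difficulty may be seen in a Heisenberg chain of $n$ spins, each
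coupled with strength $\lambda$ to a reservoir of its own. A given spin
exchanges a quantum with its reservoir about once in a time
$\lambda^{-2}$, and the reservoir remembers the exchange for a time of
order one. If $n$ is fixed and $\lambda$ is small, the exchanges are
isolated events and the evolution is nearly Markovian. If $n\lambda^2$
is not small, the exchanges overlap in time, and the Hamiltonian
carries the effect of each of them along the chain at a speed of order
one. In addition the energy levels are exponentially close together, so
the usual averaging over the motion of the chain is not available.

In general, one considers a Hamiltonian
\begin{equation}\label{eq:model}
H \ + \ H_{\rm res} \ + \ \lambda \sum_{x \in \Lambda} S_x \otimes \phi_x \; ,
\end{equation}
where $H$ describes a spin system on $\Lambda \subset \Z^d$, the
operator $S_x$ acts on the spin at $x$, and the $\phi_x$ are fields of
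independent reservoirs. The problem is to describe the spins for times
$t \le \tau \lambda^{-2}$, with $\tau$ fixed but arbitrary, up to an
error which vanishes with $\lambda$ {\em uniformly in $\Lambda$}.

For fixed $\Lambda$ the answer is the theorem of Davies \cite{Da}.
Lindblad equations which do not require the levels of $H$ to be
resolved have been derived more recently \cite{ML,NR,SA}. We shall use
the ``universal Lindblad equation'' of Nathan and Rudner \cite{NR}; see
also \cite{KFW,Dv}. These derivations have been carried to all orders
in $\lambda$ \cite{AN}, and the passage from the Redfield equation to a
Lindblad equation has been controlled uniformly in time \cite{IM2}. All
of these error bounds deteriorate with the size of the system.
Lieb-Robinson bounds have been used to make the jump operators local
\cite{SNMU}, and to replace the reservoirs by finitely many damped
modes per site \cite{YRT}. The closest work to ours is that of Ikeuchi
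and Mori \cite{IM}. They obtain bounds for the universal Lindblad
equation which survive the thermodynamic limit, under an additional
assumption, ``accelerated dissipation,'' on how fast observables decay.
We know of no unconditional result of this kind for a general
interacting system.

Locality alone does not decide the question. The Markov approximation
neglects processes which occur at a rate $\lambda^4$ per site, and the
backward light cone of a local observable has volume $t^{d+1}$. The
resulting estimate of the error is $\lambda^4 t^{d+1}$. At the time
$t = \tau \lambda^{-2}$ this diverges for $d \ge 2$, and for $d=1$ it
equals $\tau^2$, no matter how small $\lambda$ may be.

Our main result, Theorem~\ref{thm:main}, states that for $d=1$ the
error nevertheless tends to zero, for every finite range Hamiltonian
and every initial state. The reason is that a typical single exchange
has almost no influence on the final observable. A double exchange can
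then have an influence only where the state is locally almost pure. But
there the reservoirs produce entropy at a large rate, while the entropy
of the chain is at most proportional to its length. Such places are
therefore rare.

The paper is organized as follows. In Section~\ref{sec:thm} we state
Theorem~\ref{thm:main} and reduce it to chains of length
$O(\lambda^{-2})$. The proof is completed in
Sections~\ref{sec:entropy} and \ref{sec:pull}.
Section~\ref{sec:example} contains an example which shows that the
theorem does not extend to $d=2$. In Section~\ref{sec:comm} we prove a
stronger result, in any dimension, for commuting interactions.

\section{The theorem and what follows from the light cone}\label{sec:thm}

We begin with the three ingredients of the statement.
\begin{enumerate}
\item {\em The chain.} Let $\Lambda \subset \Z$ be a finite interval
with a copy of $\C^D$ at each site. For $t \ge 0$ let
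$H(t) = \sum_X h_X(t)$, where the sum is over sets $X \subset \Lambda$
of diameter at most $R_0$. Each $h_X(t)$ is self adjoint, acts in $X$,
is piecewise continuous in $t$ and has norm at most $J$. Let $U(t)$ be
the propagator and $\alpha_t(A) = U(t)^* A U(t)$. Each $S_x$ is self
adjoint, acts at $x$ and has norm at most one. The coupling is switched
on at time zero, so we put
\begin{equation}\label{eq:letters}
S_x(t) = \alpha_t(S_x) \quad (t \ge 0) \; , \qquad S_x(t) = 0 \quad (t<0) \; .
\end{equation}

\item {\em The reservoirs.} These are free Bose fields in a stationary
centered Gaussian state, with correlation function
\begin{equation}\label{eq:c}
c(t-s) \ = \ \langle \phi_x(t) \phi_x(s) \rangle
\ = \ \int \di r \, \overline{g(r-t)} \, g(r-s) \; .
\end{equation}
Thus the spectral density $\hat c(\omega) = \int \di t\, \e^{\im \omega t} c(t)$
equals $|\hat g(\omega)|^2$. We always assume that
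$|g(t)| \le C \e^{-\gamma |t|}$ for some $\gamma>0$ and, after rescaling
$\lambda$, that $\int |g| \le 1$. Only $c$ enters the dynamics of the
spins, so we may take $\phi_x(t) = a_x(f_t) + a_x(f_t)^*$, with
$f_t = g(\cdot - t)$, on a Fock space with vacuum $\Omega$. The exact
evolution in the interaction picture is
\begin{equation}\label{eq:exact}
\Phi_t(B) = \langle \Omega, W(t)^* B W(t) \Omega \rangle \; , \qquad
\im \dot W(t) = \lambda \sum_x S_x(t) \phi_x(t) W(t) \; ,
\end{equation}
with $W(t) = \1$ for $t \le 0$. In the initial state $\rho$ of the
spins, the expectation of $A$ at time $t$ is $\rho(\Phi_t \alpha_t A)$.

\item {\em The Lindblad equation.} Following \cite{NR}, let
$\kappa_r(s,s') = 1_{s'<s} \, \overline{g(r-s)} g(r-s')$ and
\[
L_x(r) = \int \di s \, g(r-s) S_x(s) \; , \quad
Q_x(r) = \iint \di s \, \di s' \kappa_r(s,s') S_x(s) S_x(s') \; .
\]
Since $Q_x + Q_x^* = L_x^* L_x$, the map
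\begin{equation}\label{eq:D}
\cD_r B \ = \ \sum_x \big( L_x(r)^* B L_x(r) - B Q_x(r) - Q_x(r)^* B \big)
\end{equation}
is a Lindblad generator. Its propagator, defined by
$\partial_t \Psi_{s,t} = \lambda^2 \Psi_{s,t} \cD_t$ and
$\Psi_{s,s} = {\rm id}$, is unital and completely positive. As $\cD_r$
decays exponentially for $r \to -\infty$, we may take $s = -\infty$.
\end{enumerate}

If $H$ does not depend on time there is also a {\em stationary version}
of these objects, in which eq.~\eqref{eq:letters} is replaced by
$S_x(t) = \e^{\im t H} S_x \e^{-\im t H}$ for all real $t$. We mark it
with a circle. Then $\Psi^\circ_{0,t} \alpha_t = \e^{t \cL}$, where
\begin{equation}
\cL \ = \ \im [H, \, \cdot \, ] + \lambda^2 \cD_0^\circ
\end{equation}
is the generator of the universal Lindblad equation in its usual form.

\begin{thm}\label{thm:main}
Fix $D$, $R_0$, $J$, $\tau$, a local observable $A$, and a function $g$
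as above such that $\hat g(\omega) \neq 0$ for all real $\omega$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\lim_{\lambda \to 0} \ \sup_{0 \le t \le \tau \lambda^{-2}}
\norm{ \Phi_t \alpha_t A - \Psi_{-\infty,t} \alpha_t A } \ = \ 0 \; .
\end{equation}
\item Let $\rho$ be the Gibbs state, at any finite inverse temperature,
of any translation invariant finite range interaction on $\Z$. If $H$
does not depend on time, then
\begin{equation}\label{eq:main2}
\lim_{\lambda \to 0} \ \sup_{0 \le t \le \tau \lambda^{-2}}
\big| \rho(\Phi_t \alpha_t A) - \rho(\e^{t\cL} A) \big| \ = \ 0 \; .
\end{equation}
\end{enumerate}
Both limits are uniform in $\Lambda$, in $H$ and in the operators $S_x$.
\end{thm}

\noindent{\it Remarks}:
\begin{enumerate}
\item The hypotheses on $g$ hold for the Ohmic bath
\begin{equation}\label{eq:ohmic}
\hat c(\omega) \ = \ {\rm const} \cdot
\frac{\omega \, \e^{-\omega^2/\omega_c^2}}{1 - \e^{-\beta \omega}} \; ,
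\qquad \hat g = \sqrt{\hat c} \; ,
\end{equation}
at every $0<\beta<\infty$, since $\hat c$ is analytic and has no zeros
in the strip $|{\rm Im}\, \omega| < 2\pi/\beta$. They exclude zero
temperature and super-Ohmic baths.

\item The proof of Lemma~\ref{lem:cone} below shows that the evolved
observables converge as $\Lambda \uparrow \Z$ with $\lambda$ and $t$
fixed. The theorem therefore holds on the infinite chain.

\item For constant $H$, the terms of $\cD_r - \cD_r^\circ$ decay
exponentially as $r \to \infty$. So the evolution in part (1) differs
from the semigroup only in an initial layer, of duration of order one,
which accounts for the sudden switching (compare \cite{GN}). Part (2)
says that this layer may be ignored for Gibbs states, which need not be
related to $H$ or to the reservoirs. We do not know whether it may be
ignored for every state.

\item The $S_x$ are not required to generate the algebra of
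observables, so the reservoirs may conserve a charge. One may also
attach several reservoirs, of finitely many types, to each site. In the
proof $x$ then labels the reservoirs.

\item The argument gives no useful rate of convergence.
\end{enumerate}

Below, $C$ and $\mu$ denote positive constants, large and small
respectively. They may change from line to line but do not depend on
$\lambda$, $\Lambda$, $H$ or the $S_x$. We use the Lieb-Robinson bound
\cite{LR,NSY} in the following form. There is a velocity $v$ such that,
if $O$ acts at $x$ and $\norm{O} \le 1$, then deleting all $h_X$ not
supported within distance $\ell$ of $x$ changes
$\alpha_r^{-1} \alpha_s (O)$ by at most $C \e^{-\ell + v|r-s|}$. Since
the change is also at most $2$, the exponent may be multiplied by any
$\mu \in (0,1]$. In particular
\begin{equation}\label{eq:LR}
\norm{ [S_x(s), S_y(r)] } \ \le \ C \e^{-\mu |x-y| + \mu v |s-r|} \; ,
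\qquad 0 < \mu \le 1 \; .
\end{equation}
When this is integrated against an exponentially decaying function of
the times, we take $\mu$ so small that the decay persists.

\begin{lemma}\label{lem:cone}
If $\Lambda$ is replaced by $\Lambda_R = \Lambda \cap [-R,R]$, which
contains the support of $A$, then each of $\Phi_t \alpha_t A$,
$\Psi_{-\infty,t} \alpha_t A$ and $\e^{t\cL}A$ changes by at most
$C \e^{Ct - \mu R}$, for $\lambda \le 1$ and $t \ge 0$.
\end{lemma}

\begin{proof}
For the exact evolution, regard each spin and its reservoir as one
site, and pass to the interaction picture with respect to the single
site terms $\lambda S_x \phi_x(t)$. This changes neither the supports
nor the norms of $A$ and the $h_X$. The claim is then the Lieb-Robinson
bound, which does not involve the dimension of a site \cite{NSY}.

For the second evolution put $H(r) = 0$ for $r<0$. The propagator
$\alpha_r^{-1} \Psi_{r,t} \alpha_t$ has the generator
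$\cL_r = \im[H(r), \cdot\,] + \lambda^2 \alpha_r^{-1} \cD_r \alpha_r$.
The dissipative term at $x$ is built from the operators
$\alpha_r^{-1} \alpha_s (S_x)$ with $s \ge 0$ and weights $g(r-s)$.
Hence it may be computed with the $h_X$ within distance $\ell$ of $x$,
up to an error $C \chi(r) \e^{-\mu \ell}$, where
$\chi(r) = \min(1, \e^{\mu r})$. Let $\cL_r^R$ be the generator for
$\Lambda_R$. If $B$ acts in $\Lambda_{R'}$ with $R'<R$, then
\begin{equation}\label{eq:shell}
\big\| (\cL_r^{R} - \cL_r^{R-1}) B \big\| \ \le \
C \chi(r) \e^{-\mu (R-R')/2} \norm{B} \; .
\end{equation}
Indeed, the terms with $|x| \le (R+R')/2$ agree in the two generators
up to $C\chi(r)\e^{-\mu(R - |x|)}$, while the others annihilate $B$ up to
$C\chi(r)\e^{-\mu(|x|-R')}\norm{B}$. The Hamiltonian parts contribute
only if $r \ge 0$ and $R - R' \le R_0$.

Let $A$ act in $\Lambda_{R_1}$, and let $A_R(r)$ solve
$-\dot A_R = \cL_r^R A_R$ with $A_R(t) = A$. Put
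$\Delta_{R_1} = A_{R_1}$ and $\Delta_R = A_R - A_{R-1}$ for $R>R_1$, so
that $\Delta_R$ acts in $\Lambda_R$. The propagators are contractions,
so Duhamel's formula and eq.~\eqref{eq:shell} give, for $R > R_1$,
\[
\norm{\Delta_R(r)} \ \le \ C \int_r^t \di r' \chi(r')
\sum_{R'<R} \e^{-\mu(R-R')/2} \norm{\Delta_{R'}(r')} \; .
\]
By Gronwall's inequality
$\sum_R \e^{\mu R/4} \norm{\Delta_R(r)} \le C\e^{Ct}$ for all $r \le t$,
which proves the claim. For $\e^{t\cL}$ the argument is the same, with
$0 \le r \le t$.
\end{proof}

By Lemma~\ref{lem:cone} we may discard all sites beyond a sufficiently
large multiple of $\lambda^{-2}$.

\vspace{1em}

{\em In Sections~\ref{sec:entropy} and \ref{sec:pull} we write
$n = |\Lambda|$ and $T = \tau\lambda^{-2}$, and we assume that
$n \le C \lambda^{-2}$.}

\section{Entropy and the fourth order term}\label{sec:entropy}

We treat the two parts of Theorem~\ref{thm:main} together. For part (1)
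let $t_0 = -T$ and let $\rho$ be any state. For part (2) let $t_0=0$,
let $\rho$ be the given Gibbs state, and read $S_x(s)$, $L_x$, $Q_x$,
$\cD$ and $\Psi$ in this section as their stationary versions.

We need to know the form of the leading correction to the Lindblad
equation, but not its coefficients. Call the operators $S_x(s)$
{\em letters}, with $S_x = 0$ for $x \notin \Lambda$. A {\em word} is a map
\begin{equation}\label{eq:word}
B \ \longmapsto \ X \, [S,B] \, Y \; ,
\end{equation}
where $S$ is a letter and $X$, $Y$ are products of letters, possibly
empty, with three factors in all. A family of maps $\cR_t$ is a
{\em fourth order term} if
\begin{equation}\label{eq:R}
\cR_t = \sum_{x \in \Lambda} \sum_{k \in \Z} \int_{\R^4} \di u \, \cW_{x,t}(k,u) \; ,
\qquad \norm{\cW_{x,t}(k,u)} \le C \e^{-\mu|k| - \mu |u|} \; ,
\end{equation}
where $\cW_{x,t}(k,u)$ is a linear combination, with coefficients bounded
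by $C\e^{-\mu|u|}$, of the finitely many words in the letters
\[
S_x(t+u_i) \; , \quad S_{x+k}(t+u_i) \; , \qquad 0 \le i \le 4 \; , \quad u_0 = 0 \; .
\]
Note that $\norm{\cR_t} \le Cn$.

\begin{lemma}\label{lem:normal}
There are a fourth order term $\cR_t$ and linear functionals $\sigma_t$,
$t_0 \le t \le T$, such that $\norm{\sigma_t} \le C$ and
\begin{equation}\label{eq:normal}
\dot \sigma_t \ = \ \sigma_t \circ (\lambda^2 \cD_t + \lambda^4 \cR_t) + O(\lambda^4)
\end{equation}
in norm. Moreover $\norm{\sigma_{t_0} - \rho} \to 0$ as $\lambda \to 0$, and
$\sigma_t(\alpha_t A) = \rho(\Phi_t \alpha_t A) + O(\lambda^2)$ for $t \ge 0$.
All bounds are uniform in $\Lambda$, $H$ and the $S_x$, and in part (1)
also in $\rho$.
\end{lemma}

\noindent This lemma is proved in Section~\ref{sec:pull}. It leaves us
with a perturbation $\lambda^4 \cR_t$ of norm $O(1/T)$ which acts for a
time $T$. As in the treatment of such perturbations of a unitary
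evolution in \cite{ES}, we estimate on states and use a cutoff which is
removed in the limit.

\begin{lemma}\label{lem:key}
Let $\cR_t$ be a fourth order term. There is a function
$\eta(\lambda) \to 0$, depending only on the fixed constants and on $g$,
such that
\begin{equation}\label{eq:key}
\lambda^4 \int_s^t \di r \, \big| \nu( \Psi_{s,r} \cR_r \Psi_{r,t} B ) \big|
\ \le \ \eta(\lambda) \norm{B}
\end{equation}
for every state $\nu$, every operator $B$ and all $t_0 \le s \le t \le T$.
\end{lemma}

Let us first see how Theorem~\ref{thm:main} follows. Put
$\xi_r = \dot\sigma_r - \lambda^2 \sigma_r \circ \cD_r$, so that
$\norm{\xi_r} \le C \lambda^2$ and
\begin{equation}\label{eq:duhamel}
\sigma_r \ = \ \sigma_{t_0} \circ \Psi_{t_0,r}
+ \int_{t_0}^r \di s \, \xi_s \circ \Psi_{s,r} \; .
\end{equation}
By eq.~\eqref{eq:normal}, for $\norm{B} \le 1$,
\[
\sigma_t(B) - \sigma_{t_0}(\Psi_{t_0,t} B) \ = \
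\lambda^4 \int_{t_0}^t \di r \, \sigma_r (\cR_r \Psi_{r,t} B) + O(\lambda^2) \; .
\]
Insert eq.~\eqref{eq:duhamel} on the right and exchange the integrals.
Every functional is a combination of four states with coefficients
bounded by its norm. So by Lemma~\ref{lem:key} the right side is
bounded in modulus by
\[
4 \eta(\lambda) \Big( \norm{\sigma_{t_0}} + \int_{t_0}^T \di s \norm{\xi_s} \Big)
+ O(\lambda^2) \ \le \ C \big(\eta(\lambda) + \lambda^2\big) \; .
\]
With $B$ proportional to $\alpha_t A$, the last two assertions of
Lemma~\ref{lem:normal} now give
$\rho(\Phi_t \alpha_t A) - \rho(\Psi_{t_0,t} \alpha_t A) \to 0$. In part
(2) this is eq.~\eqref{eq:main2}. In part (1) the convergence is
uniform in $\rho$, and $\norm{\Psi_{-\infty,-T} - {\rm id}} \le C\e^{-\mu T}$,
so we obtain eq.~\eqref{eq:main}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We may assume that $B = B^*$, that $\norm{B} \le 1$ and, by continuity,
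that $\nu$ is faithful. Consider an arbitrary sequence of such data,
including the chain and the times, along which $\lambda \to 0$. We must
show that the left side of eq.~\eqref{eq:key} tends to zero. Put
\[
\nu_r = \nu \circ \Psi_{s,r} \; , \qquad B_r = \Psi_{r,t} B \; ,
\qquad |Z|^2 = Z^* Z \; .
\]

Call a uniformly bounded quantity $q_x(r)$ {\em negligible} if
\[
\lambda^4 \sum_{x\in\Lambda} \int_s^t \di r \, |q_x(r)| \ \longrightarrow \ 0 \; .
\]
The measure here has total mass at most $2\lambda^4 nT \le C$. So a
quantity which is $O(\lambda)$ is negligible, and so is the square root
of a negligible quantity. A set of times of bounded length has measure
$O(\lambda^2)$. We may therefore shift $x$ and $r$ by amounts
independent of $\lambda$, and ignore those $r$ for which a shifted time
leaves $[s,t]$. Constants may depend on these shifts.

By eq.~\eqref{eq:R} and dominated convergence in $(k,u)$, it suffices
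to show that
\begin{equation}\label{eq:goal}
\nu_r \big( X [S,B_r] Y \big) \quad \text{is negligible}
\end{equation}
for each word whose letters have fixed shifts from $(x,r)$.

\smallskip
\noindent{\em Step 1: a single jump has little influence.}
The function $F(r) = \nu_r(B_r^2)$ takes values in $[0,1]$, and by
eq.~\eqref{eq:D}
\[
\dot F = \lambda^2 \nu_r \big( \cD_r (B_r^2) - (\cD_r B_r) B_r - B_r \cD_r B_r \big)
= \lambda^2 \sum_x \nu_r \big( |[L_x(r), B_r]|^2 \big) \; .
\]
Thus $F$ increases, $\int \dot F \le 1$, and
$\int_s^{t-w} \di r \, (F(r+w) - F(r)) \le w$. It follows that, for fixed $w \ge 0$,
\begin{equation}\label{eq:step1}
\nu_r \big( |[L_x(r), B_r]|^2 \big) \quad \text{and} \quad
F(r+w) - F(r) \quad \text{are negligible.}
\end{equation}

\smallskip
\noindent{\em Step 2: a jump does not make unlikely events likely.}
We claim that if $0 \le Z_x(r) \le C$ and $k$ is fixed, then
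\begin{equation}\label{eq:step2}
\nu_r(Z_x(r)) \text{ negligible} \ \Longrightarrow \
\nu_r \big( L_{x+k}(r)^* Z_x(r) L_{x+k}(r) \big) \text{ negligible.}
\end{equation}
Identify $\nu_r$ with its density matrix. It is invertible, because
$\nu_r \ge M \nu M^*$, where $\dot M = -\lambda^2 \sum_x Q_x M$ and
$M(s) = \1$. Hence
\[
- \frac{\di}{\di r} \tr \nu_r \log \nu_r \ = \ \lambda^2 \sum_x \theta_x(r) \; ,
\]
where, with $L = L_x(r)$,
\[
\theta_x(r) \ = \ \tr \big( L^* L \, \nu_r \log \nu_r \big)
- \tr \big( L \nu_r L^* \log \nu_r \big) \; .
\]
The operator $L \nu_r L^*$ has the same eigenvalues as
$\zeta = \nu_r^{1/2} L^* L \nu_r^{1/2}$, and $\zeta \le \nu_r$ since
$\norm{L} \le 1$. The logarithm is operator monotone, so
$\tr \zeta \log \zeta \le \tr \zeta \log \nu_r$. This says that
\[
\theta_x(r) \ \ge \ \tr L \nu_r L^* \big( \log L \nu_r L^* - \log \nu_r \big) \; .
\]
The right side is a relative entropy, and it does not increase under a
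measurement \cite{Li}. For $0 \le Z \le \1$ put $p = \nu_r(L^*ZL)$,
$p' = \nu_r(L^*(\1-Z)L)$ and $q = \nu_r(Z)$. Since
$p \log p \ge -1/\e$, we find
\[
\theta_x(r) \ \ge \ p \log \frac{p}{q} + p' \log \frac{p'}{1-q}
\ \ge \ p \log \frac1q - 1 \; .
\]
In particular $\theta_x + 1 \ge 0$. Considering separately the cases
$q \ge 1/K$ and $q<1/K$, we obtain for every $K>1$
\begin{equation}\label{eq:cutoff}
\nu_r(L^* Z L) \ \le \ K \nu_r(Z) + \frac{\theta_x(r) + 1}{\log K} \; .
\end{equation}
The entropy lies between $0$ and $n \log D$, and therefore
\[
\lambda^4 \sum_x \int_s^t \di r \, (\theta_x(r) + 1) \ \le \
\lambda^2 n \log D + 2 \lambda^4 n T \ \le \ C \; .
\]
Now integrate eq.~\eqref{eq:cutoff}, let $\lambda \to 0$ and then
$K \to \infty$. This proves \eqref{eq:step2}.

\smallskip
\noindent{\em Step 3: local operators pass through short evolutions.}
Let $X$ be a product of finitely many letters, jump operators $L$ and
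their adjoints, with fixed shifts from $(x,r)$. Let
$\Psi = \Psi_{r+w,r+w'}$ with fixed $w \le w'$. The generator can be written as
\begin{equation}\label{eq:D2}
\cD_r Z = \sum_y \iint \di s_1 \di s_2 \Big( \kappa_r \, [S_y(s_1),Z] S_y(s_2)
- \overline{\kappa_r} \, S_y(s_2) [S_y(s_1),Z] \Big) \; ,
\end{equation}
with $\kappa_r = \kappa_r(s_1,s_2)$. By eq.~\eqref{eq:LR},
$\norm{\cD_{r'} X} \le C$ when $r'-r$ is bounded. So
$\Psi X = X + O(\lambda^2)$, and likewise for $X^*$ and $X^*X$. Write
$\Psi Z = V^* (Z \otimes \1) V$ with an isometry $V$, by Stinespring's
theorem, and suppress the factor $\otimes \1$. Then
\[
|XV - VX|^2 = \Psi(X^*X) - \Psi(X^*)X - X^*\Psi(X) + X^*X = O(\lambda^2) \; .
\]
Consequently, for two such products $X$, $X'$ and any $Z$,
\begin{equation}\label{eq:step3}
XV = VX + O(\lambda) \; , \qquad
\Psi(XZX') = X \Psi(Z) X' + O(\lambda \norm{Z}) \; .
\end{equation}

\smallskip
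\noindent{\em Step 4: the influence of a jump is still small a little later.}
We claim that for fixed $w \ge 0$
\begin{equation}\label{eq:step4}
\nu_{r+w} \big( |[L_x(r), B_{r+w}]|^2 \big) \quad \text{is negligible.}
\end{equation}
Let $V$ belong to $\Psi = \Psi_{r,r+w}$, and put $L = L_x(r)$ and
$E = B_{r+w} V - V B_r$. Then $Z = E^*E = \Psi(B_{r+w}^2) - B_r^2$ lies
between $0$ and $\1$, and $\nu_r(Z) = F(r+w) - F(r)$. By
eq.~\eqref{eq:step3},
\[
[L, B_{r+w}] V \ = \ V [L,B_r] + LE - EL + O(\lambda) \; .
\]
So the quantity in \eqref{eq:step4} is at most
\[
4 \nu_r \big( |[L,B_r]|^2 \big) + 4 \nu_r(Z) + 4 \nu_r(L^*ZL) + C\lambda^2 \; ,
\]
which is negligible by \eqref{eq:step1} and \eqref{eq:step2}.

\smallskip
\noindent{\em Step 5: from jumps to words.}
Here we use that $\hat g$ has no zeros. By Wiener's Tauberian theorem
\cite{Wi}, the translates of $g$ then span a dense subspace of
$L^1(\R)$. The functions $S_y(\cdot)$ are uniformly Lipschitz on each
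of the two half lines. Approximating the normalized indicator function
of a short interval by translates of $g$, we find for each
$\epsilon>0$ finitely many $b_i \in \C$ and $w_i \in \R$, independent of
$\lambda$, such that
\begin{equation}\label{eq:wiener}
\Big\| S_y(r') - \sum_i b_i L_y(r'+w_i) \Big\| \ \le \ \epsilon
\qquad \text{for all } y \text{ and all } |r'| \ge 1 \; .
\end{equation}

In \eqref{eq:goal}, one of $X$ and $Y$ has at most one factor. After a
complex conjugation we may assume that this is $Y$. Apply
eq.~\eqref{eq:wiener} to $S$, and to $Y$ if $Y \neq \1$. The error is
$O(\epsilon)$ with $\epsilon$ arbitrary, so it suffices to show that
$\nu_r(X[L,B_r]Y)$ is negligible when
\[
L = L_y(r+w) \; , \qquad Y = \1 \quad \text{or} \quad Y = L_{y'}(r+w') \; ,
\]
with fixed shifts. Take $\ell \ge \max(0,w,w')$ and put
$Z = |[L,B_{r+\ell}]|^2$. By eq.~\eqref{eq:step3} and the Schwarz inequality,
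\[
\big| \nu_r(X[L,B_r]Y) \big| \ = \
\big| \nu_{r+\ell}(X[L,B_{r+\ell}]Y) \big| + O(\lambda)
\ \le \ \nu_{r+\ell}(Y^*ZY)^{1/2} + O(\lambda) \; .
\]
By \eqref{eq:step4}, $\nu_{r+\ell}(Z)$ is negligible, which settles the
case $Y=\1$. In the other case let $Z' = \Psi_{r+w',r+\ell} Z$. Then
$0 \le Z' \le 4$, and $\nu_{r+w'}(Z') = \nu_{r+\ell}(Z)$ is negligible.
By \eqref{eq:step3} and \eqref{eq:step2}, so is
\[
\nu_{r+\ell}(Y^*ZY) \ = \ \nu_{r+w'}(Y^*Z'Y) + O(\lambda) \; . \qedhere
\]
\end{proof}

\section{The pull-through formula and the proof of Lemma~\ref{lem:normal}}\label{sec:pull}

We first expand the exact evolution to fourth order, and then bring the
second order term to Lindblad form. The expansion is the iterated Born
approximation (compare \cite{ML,NR,AN}), and the change of variables is
the exponential of the one in \cite{NR}. What we need in addition is
that each remainder is proportional to $n$, and not to a higher power
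of $n$. Until the end of the section, letters are as in
eq.~\eqref{eq:letters}.

Write $\langle \cdot \rangle$ for the product of $\rho$ and the vacuum
state, $j_t(X) = W(t)^* X W(t)$ and $\rho_t = \rho \circ \Phi_t$. Let $N$
be the number operator. The Dyson series for $W$ and $W^*$ converge on,
and preserve, the intersection of the domains of $\e^{\theta N}$,
$\theta>0$. All calculations with fields take place on that space. By
eq.~\eqref{eq:exact}, for an operator $X$ of the spins,
\begin{align}
j_t(X) - j_s(X) \ &= \ \im \lambda \sum_y \int_s^t \di s' \,
j_{s'} \big( [S_y(s'),X] \, \phi_y(s') \big) \; , \label{eq:heis} \\
j_t(a_y(f)) - j_s(a_y(f)) \ &= \ -\im \lambda \int_s^t \di s' \,
\langle f, f_{s'} \rangle \, j_{s'}(S_y(s')) \; . \label{eq:pull}
\end{align}

Consider an expectation $\langle j_{t_1}(X_1) \cdots j_{t_m}(X_m) \rangle$,
with times in $[0,t]$, in which one $X_i$ has been multiplied by
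$\phi_y(t_i)$. The operator $j_s(a_y(f))$ commutes with $j_s(X)$, and
for $s=0$ it annihilates the vacuum. So we can move the annihilation
part of the field to the right, adjusting its time with
eq.~\eqref{eq:pull} before each factor and at the end. The creation
part is moved to the left in the same way. We obtain the following rule.
\begin{quote}
(P) \ The expectation is a sum of $m+1$ terms without the field. In
each, a factor $\lambda \int_0^t \di s' \, b(s') j_{s'}(S_y(s'))$ is
inserted at one of the $m+1$ positions. The function $b$ depends only
on the position and the times, and $|b(s')| \le |c(t_i - s')|$.
\end{quote}
Together with eq.~\eqref{eq:heis}, this gives a second rule.
\begin{quote}
(S) \ In an expectation of at most three factors, replacing $j_s(X)$ by
$j_t(X)$ causes an error of at most
$C\lambda^2 \int_s^t \di s' \sum_y \norm{[S_y(s'),X]}$ times the norms of
the other factors.
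\end{quote}

The case $m=1$ of (P) is the exact equation
\begin{multline}\label{eq:born}
\dot \rho_t(B) \ = \ \lambda^2 \sum_x \int_0^t \di s \, \Big\{
c(t-s) \big\langle j_t([S_x(t),B]) \, j_s(S_x(s)) \big\rangle \\
- \ \overline{c(t-s)} \big\langle j_s(S_x(s)) \, j_t([S_x(t),B]) \big\rangle \Big\} \; .
\end{multline}
If $j_s$ is replaced by $j_t$, the right side becomes
$\lambda^2 \rho_t(\cG_t B)$, with the Redfield generator
\begin{equation}\label{eq:G}
\cG_t B = \sum_x \int_{-\infty}^t \di s \Big( c(t-s) [S_x(t),B] S_x(s)
- \overline{c(t-s)} S_x(s) [S_x(t),B] \Big) \; .
\end{equation}
Thus (S) and eq.~\eqref{eq:LR} give
\begin{equation}\label{eq:redfield}
\big| \dot\rho_t(B) - \lambda^2 \rho_t(\cG_t B) \big| \ \le \
C \lambda^4 \sum_x \norm{[S_x(t),B]} \; .
\end{equation}
This bound holds in any dimension and any volume. It will be used in
Section~\ref{sec:comm}.

To identify the difference in eq.~\eqref{eq:redfield}, apply
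eq.~\eqref{eq:heis} and then (P). The result is $\lambda^4$ times a sum
over $x,y$ and an integral over $s,s_1,s_2 \in [0,t]$ of finitely many
expectations. Each contains, in some order, the three factors
\[
j_t([S_x(t),B]) \; , \qquad j_{s_1}(P) \; , \qquad j_{s_2}(S_y(s_2)) \; ,
\qquad \text{where } P = [S_y(s_1), S_x(s)] \; .
\]
The coefficients are bounded by
$1_{s \le s_1 \le t} \, |c(t-s)| \, |c(s_1-s_2)| \le C \e^{-\mu w}$, with
$w = 1 + t - \min(s,s_2)$. If $j_{s_1}$ and $j_{s_2}$ are replaced by
$j_t$ we obtain $\lambda^4 \rho_t(\cR'_t B)$, and $\cR'_t$ is a fourth
order term because eq.~\eqref{eq:LR} applies to $P$. (An unused
variable $u_i$ in eq.~\eqref{eq:R} is integrated against
$\frac12\e^{-|u_i|}$.)

We estimate this last replacement by (S). For the times $s'$ which
occur there, eq.~\eqref{eq:LR} gives
$\sum_z \norm{[S_z(s'),S_y(s_2)]} \le Cw$ and
\begin{multline*}
\sum_z \norm{[S_z(s'),P]} \\ \le \ C \norm{P}^{1/2} \sum_z
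\big( \norm{[S_z(s'),S_y(s_1)]} + \norm{[S_z(s'),S_x(s)]} \big)^{1/2}
\ \le \ C w \norm{P}^{1/2} \; .
\end{multline*}
So each expectation changes by at most
$C\lambda^2 w^2 \norm{P}^{1/2} \norm{B}$. After summation over $y$ and
integration, this leaves $C\lambda^2\norm{B}$ for each $x$. Hence
\begin{equation}\label{eq:tcl}
\dot \rho_t \ = \ \rho_t \circ (\lambda^2 \cG_t + \lambda^4 \cR'_t) + O(\lambda^6 n) \; .
\end{equation}
This is also true for $t<0$, where $\cG_t = 0$ and we set $\cR'_t=0$.

We turn to the change of variables. Let $\cM[\kappa]$ denote the map
\eqref{eq:D2} with a general kernel $\kappa(s_1,s_2)$ in place of
$\kappa_r$. By eq.~\eqref{eq:c},
\[
\cD_t = \cM[\kappa_t] \; , \qquad
\cG_t = \cM \Big[ \delta(s_1-t) \int \di r \, \kappa_r \Big] \; .
\]
Therefore
\begin{equation}\label{eq:K}
\cK_t \ := \ \cM \Big[ \int \di r \, (1_{r<t} - 1_{s_1<t}) \, \kappa_r \Big]
\qquad \text{satisfies} \qquad \dot \cK_t = \cD_t - \cG_t \; .
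\end{equation}
The integrand vanishes unless $t$ lies between $r$ and $s_1$. So the
kernel of $\cK_t$, like those of $\cD_t$ and $\cG_t$, decays
exponentially in $|s_1-t| + |s_2-t|$. In particular
$\lambda^2 \norm{\cK_t} \le C$.

We need two facts about commutators with $\cK_t$. All our maps are
built from left and right multiplications by letters. Two such
multiplications commute if they act on opposite sides, and otherwise
their commutator is bounded by eq.~\eqref{eq:LR}. Also, the composition
of two integrands of the type \eqref{eq:D2} is a combination of words.
The first fact follows: {\em $[\cG_t,\cK_t]$ and $[\cD_t,\cK_t]$ are
fourth order terms.} The second is that
\begin{equation}\label{eq:RK}
\norm{[\cR_t,\cK_t]} \ \le \ Cn \qquad \text{for every fourth order term } \cR_t \; .
\end{equation}
To see this, consider the commutator of $\cW_{x,t}(k,u)$ with
multiplication by $S_z(s')$. It is bounded by $C\e^{-\mu|k|-\mu|u|}$,
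and also, for any $\mu' \le 1$, by
\[
C \e^{-\mu|u|} \, \e^{-\mu'|x-z| + \mu'|k| + \mu' v (|u| + |s'-t|)} \; .
\]
For small $\mu'$ the geometric mean of these bounds is summable in
$z$ and $k$, and integrable in $u$ and against the kernel of $\cK_t$.

Now put $\mathcal E_\theta = \e^{\theta \lambda^2 \cK_t}$, which is
bounded by $C$ for $|\theta| \le 1$, and define
\begin{equation}
\sigma_t \ := \ \rho_t \circ \e^{\lambda^2 \cK_t} \; .
\end{equation}
By eqs.~\eqref{eq:tcl} and \eqref{eq:K},
\[
\dot\sigma_t = \sigma_t \circ \Big( \mathcal E_{-1} (\lambda^2 \cG_t + \lambda^4 \cR'_t) \mathcal E_1
+ \lambda^2 \int_0^1 \di \theta \, \mathcal E_{-\theta} (\cD_t - \cG_t) \mathcal E_\theta \Big)
+ O(\lambda^6 n) \; .
\]
Taylor's formula in $\theta$ and the two facts above give
\[
\mathcal E_{-\theta} \cG_t \mathcal E_\theta = \cG_t + \theta\lambda^2 [\cG_t,\cK_t] + O(\lambda^4 n) \; ,
\qquad \mathcal E_{-1} \cR'_t \mathcal E_1 = \cR'_t + O(\lambda^2 n) \; ,
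\]
and the first of these also holds for $\cD_t$. Since
$\lambda^6 n \le C\lambda^4$, this proves eq.~\eqref{eq:normal} with
\[
\cR_t \ = \ \cR'_t + \tfrac12 [\cG_t + \cD_t, \cK_t] \; .
\]
The Lieb-Robinson bound gives $\norm{\cK_t \alpha_t A} \le C$, so
$\sigma_t(\alpha_t A) = \rho_t(\alpha_t A) + O(\lambda^2)$. Finally
$\lambda^2 \norm{\cK_{-T}} \le C\e^{-\mu T}$, because letters vanish at
negative times. This proves Lemma~\ref{lem:normal} in the setting of
part (1).

For part (2), express $\cG_t$, $\cR'_t$ and $\cK_t$ in the stationary
letters, by moving the factors $1_{s \ge 0}$ into the coefficients. For
$t \ge 0$ use, in place of $\cK_t$,
\[
\cK_t^\circ \ = \ \cK_t - \int_t^\infty \di r \, (\cD_r^\circ - \cD_r) \; .
\]
The integral has the kernel $1_{s_2<0} \int_t^\infty \di r \, \kappa_r$,
which decays as before since $s_2 < t < r$. Also
$\dot\cK^\circ_t = \cD^\circ_t - \cG_t$. So the argument above applies,
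except for the estimate of the initial value. As
$\norm{\sigma_0 - \rho} \le C\lambda^2 \norm{\rho \circ \cK_0^\circ}$, it
remains to show that
\begin{equation}\label{eq:slip}
\lambda^2 \norm{\rho \circ \cK_0^\circ} \ \longrightarrow \ 0 \; .
\end{equation}

We use two results of Araki on one dimensional Gibbs states \cite{Ar}.
First, local observables are entire analytic for the dynamics of the
defining interaction. By the KMS condition, each local $O$ then has a
quasi-local $\tilde O$ with $\rho(OB) = \rho(B \tilde O)$ for all $B$.
Second, $\rho$ is translation invariant and mixing under translations.

Given $\epsilon>0$, the Lieb-Robinson bound provides $\ell$ such that
$\cK_0^\circ$ is within $\epsilon n$ of a sum $\sum_{x\in\Lambda} \cN_x$, where
\[
\cN_x B = \sum_{i,j} b_{x,ij} \, O_{x,i} B O_{x,j} \; , \qquad \cN_x \1 = 0 \; .
\]
Here the $O_{x,i}$ are the translates of a fixed basis of the observables
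on $[-\ell,\ell]$, and the coefficients are bounded in terms of $\ell$.
Then $\rho(\cN_x B) = \rho(B Z_x)$ with
$Z_x = \sum b_{x,ij} O_{x,j} \tilde O_{x,i}$, and $\rho(Z_x) = 0$. By
mixing, $\rho(Z_x^* Z_y) \to 0$ uniformly as $|x-y| \to \infty$. Hence
\[
\lambda^4 \Big\| \sum_x \rho \circ \cN_x \Big\|^2 \ \le \
\lambda^4 \sum_{x,y \in \Lambda} \rho(Z_x^* Z_y) \ \longrightarrow \ 0 \; .
\]
Since $\epsilon$ is arbitrary, this proves eq.~\eqref{eq:slip}. The
proofs of Lemma~\ref{lem:normal} and Theorem~\ref{thm:main} are complete.

\section{What goes wrong in two dimensions -- an example}\label{sec:example}

The definitions of Section~\ref{sec:thm} make sense on $\Z^2$. We now
show that eq.~\eqref{eq:main} is then no longer true uniformly, even
for the Ohmic bath \eqref{eq:ohmic}. A local observable can now be
reached from $\lambda^{-4}$ sites. So each site needs to test the
Markov approximation only once, before its state has become mixed.

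Let $\Lambda = \{0, \ldots, m-1\}^2$ with $m = \lfloor \lambda^{-2} \rfloor$.
Each site carries a three level system, with basis
$|0\rangle, |1\rangle, |2\rangle$, and a qubit. Let
$S_x = |1\rangle\langle 1|$. During the time $[0,2\pi]$ a single site
Hamiltonian rotates the levels $1$ and $2$ through a full turn, and
during $[2\pi,4\pi]$ it does the same with the levels $1$ and $0$. Thus
$U(4\pi) = \1$, and $S_x(s)$ is the projection onto
\[
\cos s \, |1\rangle + \sin s \, |2\rangle \quad (0 \le s \le 2\pi) \; , \qquad
\cos s \, |1\rangle + \sin s \, |0\rangle \quad (2\pi \le s \le 4\pi) \; .
\]
After this, $H(t)$ executes layers of controlled-NOT gates, one layer
per unit of time. Each gate is generated by
$\frac{\pi}{2} P \otimes (\1 - \sigma^1)$, with $P$ the controlling
projection and $\sigma^i$ the Pauli matrices. The first layer flips the
qubit at $x$ if the three level system at $x$ is in $|2\rangle$. The
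next $m-1$ layers add the bits along each row, and the last $m-1$
layers add them along the first column into the origin. Then $H$ is
switched off. At the time $t = 4\pi + 2m - 1$, which is less than
$3\lambda^{-2}$ for small $\lambda$, the observable $A = \sigma^3_0$ has become
\[
\alpha_t A \ = \ \prod_{x \in \Lambda} \sigma_x^3 \, \big( \1 - 2 |2\rangle\langle 2|_x \big) \; .
\]

The generators of the gates commute with every $S_x$, so $S_x(s) = S_x$
for $s \ge 4\pi$. Hence $\Phi_t$ and $\Psi_{-\infty,t}$ are both
products of single site maps which leave the qubits alone. Start each
site in $|0\rangle$ with $\sigma^3 = 1$. For either evolution the
expectation of $A$ is $(1-2p)^{m^2}$, where $p$ is the probability that
a given site ends in $|2\rangle$.

For the exact evolution $p=0$. Indeed, $S(s)|0\rangle = 0$ for
$s \le 2\pi$, and $S(s)|2\rangle = 0$ for $s \ge 2\pi$.

For the Lindblad evolution, eq.~\eqref{eq:D2} gives $p \le C\lambda^2$,
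since $S(s)$ commutes with $|2\rangle\langle 2|$ for
$s \notin [0,2\pi]$. For a lower bound, expand in the number of jumps.
All terms are nonnegative, and we keep those with two jumps in $[0,1]$:
\[
p \ \ge \ \lambda^4 \iint\limits_{0<r_2<r_1<1} \di r_1 \di r_2 \,
\big| \langle 2| M(t,r_1) L(r_1) M(r_1,r_2) L(r_2) M(r_2,-\infty) |0\rangle \big|^2 \; .
\]
Here $M$ is the contractive propagator generated by $-\lambda^2 Q(r)$.
The last two factors $M$ equal $\1 + O(\lambda^2)$. Also
$\langle 2| M(t,r_1) = \langle 2| + O(\lambda^2)$, since
$\norm{\langle 2| Q(r)} \le C\e^{-\gamma|r|}$. As
$\langle 2|S(s)|0\rangle = 0$ for all $s$, the amplitude equals
\[
b(r_1) \, b(r_2 - 2\pi) + O(\lambda^2) \; , \qquad
b(r) = \int_0^{2\pi} \di s \, g(r-s) \sin s \cos s \; .
\]
For the bath \eqref{eq:ohmic} the function $b$ is real analytic, and it
is not identically zero because its Fourier transform is not. So
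$p \ge c_0 \lambda^4$ with some $c_0>0$, for small $\lambda$. We conclude that
\begin{equation}
\liminf_{\lambda \to 0} \, \norm{ \Phi_t \alpha_t A - \Psi_{-\infty,t} \alpha_t A }
\ \ge \ 1 - \e^{-2c_0} \ > \ 0 \; .
\end{equation}

The Hamiltonian in this example depends on time and on $\lambda$, as
Theorem~\ref{thm:main} allows. The example does not decide what happens
for a fixed, time independent, non-commuting Hamiltonian in $d \ge 2$.

\section{Commuting interactions -- a theorem in every dimension}\label{sec:comm}

If the terms of $H$ commute, the Hamiltonian does not transport
information, and the dimension plays no role. This case includes the
classical Ising model, whose stochastic dynamics has been derived from
a model of the type \eqref{eq:model} by taking the weak coupling limit
in a finite volume \cite{Ma,AK}. We show that the limits may be taken
in the other order.

Let $h_X$ be a time independent, translation invariant, finite range
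interaction on $\Z^d$ whose terms commute, and let
$H = \sum_{X \subset \Lambda} h_X$. Only the terms containing $x$ act in
$\alpha_s(S_x)$. Therefore
\[
\alpha_s(S_x) \ = \ \sum_\omega \e^{-\im \omega s} S_{x,\omega} \; ,
\]
where $S_{x,\omega}$ acts within distance $R_0$ of $x$, and $\omega$
runs over a finite set independent of $x$ and $\Lambda$. With
$\Gamma(\omega) = \int_0^\infty \di s \, \e^{\im \omega s} c(s)$, the
Davies generator is
\begin{equation}
\bar\cG B \ = \ \sum_{x,\omega} \Big( \Gamma(\omega) [S_{x,\omega}^*,B] S_{x,\omega}
- \overline{\Gamma(\omega)} S_{x,\omega}^* [S_{x,\omega},B] \Big) \; .
\end{equation}
It is a sum of finite range Lindblad generators, with rates
$2\,{\rm Re}\,\Gamma(\omega) = \hat c(\omega)$. In this section $\hat g$
is allowed to have zeros.

\begin{thm}\label{thm:comm}
For every local observable $A$ and every $\tau$ there is a constant
$C$, independent of the finite set $\Lambda \subset \Z^d$, such that for
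$\lambda \le 1$
\begin{equation}
\sup_{0 \le t \le \tau\lambda^{-2}}
\big\| \Phi_t \alpha_t A - \e^{\lambda^2 t \bar\cG} \alpha_t A \big\| \ \le \ C \lambda^2 \; .
\end{equation}
\end{thm}

\noindent{\it Remark}: For the Ising model with $S_x = \sigma^1_x$, the
restriction of $\bar\cG$ to functions of the $\sigma^3_x$ generates a
Glauber dynamics. A spin flips at the rate $\hat c(\omega)$, where
$\omega$ is the energy released. There is no condition of high
temperature, and none on the initial state.

\begin{proof}
We use a perturbed test function, as in \cite{Ku}. Call a bounded
family of operators $B$ {\em localized} if
$\norm{[O,B]} \le C\e^{-\mu|y|} \norm{O}$ whenever $O$ acts at the site
$y$. By expanding in a product basis, the same bound then holds for $O$
acting within distance $R_0$ of $y$.

The support of $\alpha_t A$ is bounded uniformly in $t$. The
Lieb-Robinson bound for sums of bounded finite range Lindblad
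generators \cite{Po,NVZ} therefore gives
$\| [O, \e^{\theta \bar\cG} \alpha_t A] \| \le C\e^{C\theta - \mu|y|} \norm{O}$
for $O$ acting at $y$. So the operators
$B_r = \e^{\lambda^2 (t-r) \bar\cG} \alpha_t A$, $0 \le r \le t$, are localized.

Call a map {\em local} if it has the form $\cN = \sum_x \cN_x$, where
$\cN_x B$ is a bounded combination of terms $[O,B]O'$ and $O'[O,B]$ with
$O$, $O'$ acting within distance $R_0$ of $x$. A local map takes
localized operators to localized operators. Indeed,
$\norm{\cN_x B} \le C\e^{-\mu|x|}$. For $O$ of norm one acting at $y$ we
also have $\norm{[O,\cN_x B]} \le C\e^{-\mu|y|}$. This follows from the
first bound if $|x-y| \le R_0$, and from $[O,\cN_x B] = \cN_x [O,B]$
otherwise. Now take the geometric mean of the two bounds and sum over $x$.

The maps $\cG_r$ and $\bar\cG$ are local. By eq.~\eqref{eq:G}, their
difference consists of terms which decay exponentially in $r$, and of
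terms proportional to $\e^{\im(\omega'-\omega)r}$ with
$\omega' \neq \omega$. Hence
\[
\cJ_r \ = \ \int_0^r \di r' \, (\bar\cG - \cG_{r'})
\]
is local, uniformly in $r \ge 0$. For any initial state $\rho$,
eq.~\eqref{eq:redfield} gives
\[
\frac{\di}{\di r} \, \rho_r \big( B_r + \lambda^2 \cJ_r B_r \big) \ = \
\lambda^4 \rho_r \big( \cG_r \cJ_r B_r - \cJ_r \bar\cG B_r \big) + O(\lambda^4)
\ = \ O(\lambda^4) \; ,
\]
since the terms of order $\lambda^2$ cancel. Integrating from $0$ to
$t$, we find
$\rho(\Phi_t \alpha_t A) = \rho(\e^{\lambda^2 t \bar\cG} \alpha_t A) + O(\lambda^2)$,
uniformly in $\rho$.
\end{proof}

\end{document}
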